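\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\negg}{neg}
\DeclareMathOperator{\inv}{inv}
\newcommand{\W}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{\bf Wachs permutations, block exchanges and Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenti and Sentinelli proved that Wachs permutations and signed Wachs
permutations form graded posets under the Bruhat order, and found their rank
functions. We give a short proof that treats both types and both parities at
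once. It also yields the cover relations, a corrected description of the order
relation, and a formula for the M\"obius function of every interval, which
confirms two of their conjectures.
\end{abstract}

\section{Introduction}

A Wachs permutation is one in which $1$ stands next to $2$, $3$ stands next to
$4$, and so on. These permutations go back to the work of Wachs on signed
Eulerian numbers \cite{Wachs}; the versions of odd size and with signs come from
\cite{BS}. A subset of a Coxeter group need not be graded under the Bruhat
order, although several natural ones are, among them generalized quotients
\cite{BjWa} and the involutions of the symmetric group \cite{IncA}. The main
theorem of Brenti and Sentinelli \cite[Theorems 3.9 and 4.10]{BSW} adds to this
list the sets $\W(S_n)$ and $\W(B_n)$ of Wachs and signed Wachs permutations:
both are graded, with an explicit rank function $\ell_{\W}$. Their proof, which
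is the only one we know of, treats the two types and the two parities of $n$ in
turn. It rests on long comparisons of tableau entries, case by case
\cite[Lemma 3.5, Proposition 3.7 and Theorem 4.9]{BSW}.

Here we prove the theorem without these comparisons. Forgetting the order inside
each pair $\{2k-1,2k\}$ sends a Wachs permutation to an arrangement of blocks,
and the arrangements form the product of a smaller Bruhat order with a chain. A
single identity shows that this map preserves the order. A cover between
arrangements exchanges some blocks, and every other pair keeps both its place
and the number of larger letters on its left. Because of this invariant, when
$u\leq v$ \emph{any} saturated chain between their arrangements lifts to a chain
from $u$ to $v$ along which $\ell_{\W}$ grows by one at each step. The
coordinates we use, the function $\ell_{\W}$ and its expression in these
coordinates, and the list of covers are all due to Brenti and Sentinelli, up to
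notation. So is the idea of lifting a chain, which appears in the proof of
\cite[Theorem 3.13]{BSW}, after gradedness has been established. What we add is
the identity and the invariant, which make the lifting a proof of gradedness. No
result of \cite{BSW} is assumed, and our references to it are to the arXiv
version.

The paper is arranged as follows. In \S 2 we fix notation and state the facts
about the Bruhat order that we need. In \S 3 we describe the order relation of
$\W(B_n)$ (Theorem \ref{order}) and conclude that this poset is graded (Theorem
\ref{mainB}). In \S 4 we obtain the same results for $\W(S_n)$ by restriction
(Theorem \ref{mainA}), and explain why the order criteria stated in \cite{BSW}
need a correction. This completes the proof of the main theorem. In \S 5 we apply
it to the M\"obius function (Theorem \ref{moebius}), settling
\cite[Conjectures 6.1 and 6.2]{BSW} and recovering the characteristic
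polynomials (Corollary \ref{charpoly}). We close in \S 6 with a question.

\section{Preliminaries}

We write $[n]:=\{1,\ldots,n\}$ and $[\pm n]:=\{-n,\ldots,-1,1,\ldots,n\}$. For a
statement $E$, $\chi(E)$ is $1$ if $E$ holds and $0$ otherwise. Cover relations
are denoted by $\lhd$. Our general references are \cite{StaEC1} for posets and
\cite{BB} for Coxeter groups.

The hyperoctahedral group $B_n$ consists of the permutations $v$ of $[\pm n]$
with $v(-i)=-v(i)$ for all $i$; the group $B_0$ is trivial. We specify $v$ by its
window $[v(1),\ldots,v(n)]$, but argue with its \emph{word}
\[
v(-n)\cdots v(-1)\,v(1)\cdots v(n),
\]
whose places we number $1,\ldots,2n$ from the left. Let $\inv(v)$ be the number
of inversions of this word, and $\negg(v)$ the number of positive letters in its
left half. The Coxeter length $\ell$ satisfies (see \cite[Proposition 8.1.1]{BB})
\begin{equation}\label{length}
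2\ell(v)=\inv(v)+\negg(v).
\end{equation}

The Bruhat order of $B_n$ is the restriction of the Bruhat order of the symmetric
group on $[\pm n]$ \cite[Corollary 8.1.9]{BB}. Thus $u<v$ whenever the word of
$v$ arises from that of $u$ by repeatedly swapping two letters that stand in
increasing order. For $p\in[2n]$ and $q\in[\pm n]$ let
\[
r_v(p,q):=\mbox{the number of letters $\geq q$ among the first $p$ letters of $v$.}
\]
The usual criterion for the symmetric group \cite[Theorem 2.1.5]{BB} then reads
as follows.

\begin{pro}\label{criterion}
Let $u,v\in B_n$. Then $u\leq v$ if and only if $r_u(p,q)\leq r_v(p,q)$ for all
$p\in[2n]$ and $q\in[\pm n]$. It is enough to check this for $p\in[n]$.
\end{pro}

The last sentence holds by symmetry: up to a constant independent of $v$,
$r_v(2n-p,q)$ is the number of letters $>-q$ among the first $p$.

A \emph{rise} of $\sigma\in B_m$ is a couple $(i,j)$ of elements of $[\pm m]$ with
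$i<j$ and $\sigma(i)<\sigma(j)$. It is \emph{free} if no $k$ satisfies $i<k<j$
and $\sigma(i)<\sigma(k)<\sigma(j)$. It is \emph{central} if $i<0<j$ and
$\sigma(i)<0<\sigma(j)$; in particular, every rise $(-j,j)$ is central. We use
Incitti's description of the covers of $B_m$ \cite[Theorem 5.5]{IncB}.

\begin{thm}\label{incitti}
In $B_m$ one has $\sigma\lhd\tau$ precisely when $\tau=\sigma(i,j)(-i,-j)$ for a
free rise $(i,j)$ of $\sigma$ that is not central, or $\tau=\sigma(-j,j)$ for a
free rise $(-j,j)$ of $\sigma$.
\end{thm}

From now on $n\geq1$ and $m:=\lfloor n/2\rfloor$. The \emph{signed Wachs
permutations} and the \emph{Wachs permutations} are the elements of
\[
\W(B_n):=\{v\in B_n: |v^{-1}(2k)-v^{-1}(2k-1)|=1 \mbox{ for all } k\in[m]\}
\]
and of $\W(S_n):=\W(B_n)\cap S_n$ respectively, where
$S_n=\{v\in B_n:\negg(v)=0\}$. Both sets carry the induced Bruhat order.

\section{Signed Wachs permutations and Bruhat order}

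For $k\in[m]$ call $P_k:=\{2k-1,2k\}$ and $P_{-k}:=-P_k$ \emph{pairs}. The
\emph{blocks} are the pairs together with, if $n$ is odd, the singletons $\{n\}$
and $\{-n\}$. They partition $[\pm n]$ into intervals, so they are totally ordered
by the values of their letters. An element $v\in B_n$ lies in $\W(B_n)$ exactly
when each half of its word is a concatenation of blocks, each pair being written
in either order. Such a $v$ is described by three data:
\begin{itemize}
\item the element $\sigma\in B_m$ such that the pairs occur, from left to right,
as $P_{\sigma(-m)},\ldots,P_{\sigma(-1)},P_{\sigma(1)},\ldots,P_{\sigma(m)}$;
\item the number $h$ of letters to the right of $n$ if $n$ is odd, and $h:=0$ if
$n$ is even;
\item the set $S$ of those $k\in[m]$ for which $P_k$ (equivalently $P_{-k}$) is
written in decreasing order.
\end{itemize}
The possible values of $h$ form a chain $H$, which is $\{0\}$ for even $n$ and
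\[
\{0<2<\cdots<2m<2m+1<2m+3<\cdots<4m+1\}
\]
for odd $n$. Give $Q:=B_m\times H$ the product order. An element
$x=(\sigma,h)\in Q$ records the left to right \emph{arrangement} of the blocks.
The elements of $\W(B_n)$ correspond bijectively to the couples $(x,S)$ with
$x\in Q$ and $S\subseteq[m]$, and we write $v=(x,S)$. As in \cite{BSW}, let
\[
\ell_{\W}(v):=\ell(v)-\ell(\sigma).
\]
For instance, $v=[-1,-2,5,6,-7,3,4]$ has $\sigma=[-1,3,2]$, $h=11$ and $S=\{1\}$.

Let $\varepsilon:=1$ if $n$ is odd and lies in the left half of the word of $v$,
and $\varepsilon:=0$ otherwise. Counting block by block gives
$\inv(v)=4\inv(\sigma)+2|S|+2h-\varepsilon$ and
$\negg(v)=2\negg(\sigma)+\varepsilon$. Hence, by \eqref{length},
\begin{equation}\label{rank}
\ell_{\W}(v)=\rho(x)+|S|,\qquad\mbox{where}\quad
\rho(x):=3\ell(\sigma)-\negg(\sigma)+h.
\end{equation}

\begin{lem}\label{projection}
If $(x,S)\leq(y,T)$ in $\W(B_n)$, then $x\leq y$ in $Q$.
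\end{lem}
\begin{proof}
Let $v=((\sigma,h),S)$ be any element of $\W(B_n)$, let $t\in[m]$, and put
$d:=n-2m$. The left half of the word of $v$ consists of $m$ pairs and $d$
singletons. So its first $2t+d$ letters are those of the first $t$ pairs,
together with one more letter if $d=1$. Therefore
\[
r_\sigma(t,k)=\left\lfloor \tfrac12\, r_v(2t+d,\min P_k)\right\rfloor
\qquad\mbox{for all } k\in[\pm m].
\]
By Proposition \ref{criterion}, $\sigma$ is an order preserving function of $v$.
So is $h$, because $r_v(p,n)=1$ if $n$ is among the first $p$ letters and
$r_v(p,n)=0$ otherwise.
\end{proof}

We now introduce the invariant. For $x\in Q$ and $k\in[m]$ let
$c_k(x):=(p,\lambda)$, where $P_k$ occupies the places $p$ and $p+1$ in the
arrangement $x$, and $\lambda$ is the number of letters $>2k$ to its left. The
letter of $v=(x,S)$ in place $p$ is $2k$ if $k\in S$ and $2k-1$ otherwise, so
\begin{equation}\label{centre}
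r_v(p,2k)=\lambda+\chi(k\in S).
\end{equation}

Next consider a cover $x\lhd y$ in $Q$, with $x=(\sigma,h)$. One coordinate is
raised by a cover and the other stays fixed. By Theorem \ref{incitti} and the
description of $H$, the arrangement $y$ comes from $x$ in one of four ways.
\begin{enumerate}
\item[(a)] For a free rise $(i,j)$ of $\sigma$ that is not central,
$P_{\sigma(i)}$ is exchanged with $P_{\sigma(j)}$, and $P_{\sigma(-j)}$ with
$P_{\sigma(-i)}$. These four pairs are distinct. Since $i,j$ have the same sign
or $\sigma(i),\sigma(j)$ have the same sign, $\negg(\sigma)$ does not change.
\item[(b)] For a free rise $(-j,j)$ of $\sigma$, $P_{\sigma(-j)}$ is exchanged with
$P_{\sigma(j)}$. Here $\negg(\sigma)$ grows by $1$.
\item[(c)] $h$ grows by $2$: the singleton $\{n\}$ is exchanged with the pair
immediately on its left, and $\{-n\}$ with the pair immediately on its right.
\item[(d)] $h$ goes from $2m$ to $2m+1$: the singletons $\{-n\}$ and $\{n\}$, which
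are adjacent, are exchanged.
\end{enumerate}
Let $M(x,y)$ be the set of $k\in[m]$ such that $P_k$ is one of the exchanged
blocks. In the four cases $\rho(y)-\rho(x)$ equals $3,2,2,1$ and $|M(x,y)|$
equals $2,1,1,0$, so that always
\begin{equation}\label{jump}
\rho(y)-\rho(x)=|M(x,y)|+1.
\end{equation}

\begin{lem}\label{exchange}
Let $x\lhd y$ in $Q$ and $M:=M(x,y)$.
\begin{enumerate}
\item If $M\subseteq S\subseteq[m]$, then $(x,S)<(y,S\setminus M)$.
\item If $k\in[m]\setminus M$, then $c_k(x)=c_k(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
In every case we make one exchange, or two on disjoint sets of places. Each
exchange involves a block $A$ and a block $B>A$ to its right. Either $A$ and $B$
are adjacent, or they are both pairs and, by freeness, no block $C$ with $A<C<B$
stands between them. In particular all the other blocks keep their places.

1. The exchanged pairs are decreasing in $(x,S)$ and increasing in
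$(y,S\setminus M)$, and the other blocks are untouched. So on the places occupied
by $A\cup B$ the relative order of the letters changes from the first term to the
last term of one of
\[
2143\to3142\to3412,\qquad 213\to312,\qquad 132\to231,\qquad 12\to21.
\]
Each arrow swaps two letters that stand in increasing order.

2. The pair $P_k$ keeps its places. If it does not stand between $A$ and $B$, the
same letters of $A\cup B$ lie on its left before and after the exchange. If it
does, then on its left the pair $A$ is replaced by the pair $B$, and these are
both larger or both smaller than $P_k$. Either way the number of larger letters
on its left is unchanged.
\end{proof}

Call a \emph{step} a passage of one of the following two kinds:
\begin{enumerate}
\item[(I)] from $(x,S)$ to $(x,S\cup\{k\})$, where $k\in[m]\setminus S$;
\item[(II)] from $(x,S)$ to $(y,S\setminus M(x,y))$, where $x\lhd y$ and
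$M(x,y)\subseteq S$.
\end{enumerate}
Every step goes up in the Bruhat order: this is clear for (I), and is Lemma
\ref{exchange} for (II). By \eqref{rank} and \eqref{jump}, every step raises
$\ell_{\W}$ by exactly $1$. For $x\leq y$ in $Q$ let
\[
F(x,y):=\{k\in[m]: c_k(x)=c_k(y)\}.
\]

\begin{thm}\label{order}
For $u=(x,S)$ and $v=(y,T)$ in $\W(B_n)$ the following are equivalent:
\begin{enumerate}
\item $u\leq v$;
\item $x\leq y$ and $S\cap F(x,y)\subseteq T$;
\item some sequence of steps, possibly empty, leads from $u$ to $v$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume 1. Then $x\leq y$ by Lemma \ref{projection}. If $k\in F(x,y)$ and
$c_k(x)=c_k(y)=(p,\lambda)$, then by \eqref{centre} the inequality
$r_u(p,2k)\leq r_v(p,2k)$ says that $\chi(k\in S)\leq\chi(k\in T)$. This proves 2.

Assume 2. Take any saturated chain $x=x_0\lhd x_1\lhd\cdots\lhd x_s=y$ in $Q$, and
put $M_i:=M(x_{i-1},x_i)$ and $N:=M_1\cup\cdots\cup M_s$. From any $(x_{i-1},R)$,
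steps of kind (I) lead to $(x_{i-1},R\cup M_i)$, and then a step of kind (II)
leads to $(x_i,R\setminus M_i)$. In this way we get from $u$ to
$(y,S\setminus N)$. By Lemma \ref{exchange}, $[m]\setminus N\subseteq F(x,y)$, so
$S\setminus N\subseteq T$. Further steps of kind (I) now lead to $v$, which proves
3.

Finally, 3 implies 1 because steps go up.
\end{proof}

The main theorem, in the signed case, follows at once.

\begin{thm}\label{mainB}
The poset $\W(B_n)$ is graded, with rank function $\ell_{\W}$ and rank
$n^2-\lfloor n/2\rfloor^2$. Its cover relations are exactly the steps.
\end{thm}
\begin{proof}
By Theorem \ref{order} every cover is a step, so it raises $\ell_{\W}$ by $1$.
Hence $\ell_{\W}$ is strictly increasing, and every step is a cover. The minimum
$e$ and the maximum $[-1,\ldots,-n]$ of $B_n$ belong to $\W(B_n)$. We have
$\ell_{\W}(e)=0$, while for the maximum $\sigma=[-1,\ldots,-m]$ and so
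$\ell_{\W}=n^2-m^2$.
\end{proof}

\section{Wachs permutations and Bruhat order}

The group $S_n$ is a standard parabolic subgroup of $B_n$. Its length function
and its Bruhat order are therefore the restrictions of those of $B_n$, and it is
the interval $[e,w_n]$ of $B_n$, where $w_n:=[n,\ldots,2,1]$. The element
$((\sigma,h),S)$ lies in $S_n$ exactly when $\sigma\in S_m$ and $h\leq 2m$. In
this case $\ell_{\W}=\ell(v)-\ell(\sigma)$ is computed with the lengths of $S_n$
and $S_m$, and equals $3\ell(\sigma)+h+|S|$.

\begin{thm}\label{mainA}
The poset $\W(S_n)$ is graded, with rank function $\ell_{\W}$ and rank
$\binom{n}{2}-\binom{\lfloor n/2\rfloor}{2}$. Its order relation is given by
Theorem \ref{order}, and its cover relations are the steps between its elements.
\end{thm}
\begin{proof}
Since $w_n\in\W(B_n)$, the poset $\W(S_n)$ is the interval $[e,w_n]$ of
$\W(B_n)$, and Theorems \ref{order} and \ref{mainB} apply. For $w_n$ we have
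$\sigma=w_m$, so $\ell_{\W}(w_n)=\binom n2-\binom m2$.
\end{proof}

Only the cases (a) and (c) occur here, and the sets $F(x,y)$ can be read off from
the ordinary one-line notation.

\begin{exm}\label{example}
Let $u=124356$ and $v=563412$ in $\W(S_6)$. Then $S=\{2\}$ and $T=\varnothing$, and
the arrangements are given by $\sigma=123$ and $\tau=321$. The pair $\{3,4\}$ has
the same places in $u$ and $v$, but it is preceded by no larger letter in $u$ and
by two in $v$. So $2\notin F(x,y)$, and $u\leq v$. Lifting
$123\lhd213\lhd231\lhd321$ produces the saturated chain
\begin{align*}
124356&\lhd214356\lhd341256\lhd342156\lhd342165\\
&\lhd345612\lhd435612\lhd436512\lhd563412.
\end{align*}
\end{exm}

\begin{rmk}
For even $n$, the criteria in \cite[Theorem 3.13 and Proposition 4.2]{BSW} require
$k\in T$ for every $k\in S$ such that $P_k$ has the same places in $u$ and $v$.
Example \ref{example} shows that this is not necessary for $u\leq v$: the second
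coordinate of $c_k$ cannot be dropped. Likewise, the criterion in
\cite[Theorem 4.13]{BSW} excludes the relation $[2,1,3]\leq[1,2,-3]$, which holds
in $B_3$. Theorem \ref{order} replaces these three statements.
\end{rmk}

\section{The M\"obius function}

For $x\leq y$ in $Q$ let $N(x,y):=[m]\setminus F(x,y)$. By Theorem \ref{order},
$(x,S)\leq(y,T)$ if and only if $x\leq y$ and $S\subseteq T\cup N(x,y)$.

\begin{lem}\label{union}
For every saturated chain $x=x_0\lhd\cdots\lhd x_s=y$ in $Q$ we have
$N(x,y)=\bigcup_{i=1}^s M(x_{i-1},x_i)$. In particular,
$N(x,y)=N(x,z)\cup N(z,y)$ whenever $x\leq z\leq y$.
\end{lem}
\begin{proof}
Let $N$ be the union. Lemma \ref{exchange} gives $N(x,y)\subseteq N$. Lifting the
chain as in the proof of Theorem \ref{order} gives $(x,N)\leq(y,\varnothing)$,
whence $N\subseteq N(x,y)$.
\end{proof}

Denote by $\mu$ and $\mu_Q$ the M\"obius functions of $\W(B_n)$ and $Q$.

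\begin{thm}\label{moebius}
Let $u=(x,S)\leq v=(y,T)$ in $\W(B_n)$. Then
\[
\mu(u,v)=\begin{cases}
(-1)^{|T\setminus S|}\,\mu_Q(x,y), & \mbox{if } N(x,y)\subseteq S\setminus T,\\
0, & \mbox{otherwise.}
\end{cases}
\]
In particular, the M\"obius functions of $\W(B_n)$ and $\W(S_n)$ take values in
$\{0,1,-1\}$.
\end{thm}
\begin{proof}
Let $g(u,v)$ be the right-hand side. We must show that
$\sum_{u\leq w\leq v}g(u,w)=\chi(u=v)$. Write $w=(z,R)$, fix $z\in[x,y]$, and put
$A:=N(x,z)$ and $B:=N(z,y)$. The terms with this $z$ all vanish unless
$A\subseteq S$. If $A\subseteq S$, they add up to
\[
\mu_Q(x,z)\sum_{S\setminus A\,\subseteq\,R\,\subseteq\,(T\cup B)\setminus A}
(-1)^{|R\setminus S|},
\]
and the last sum is $1$ if $S\setminus A=(T\cup B)\setminus A$ and $0$ otherwise.
So $z$ contributes $\mu_Q(x,z)$ if $S=T\cup A\cup B$, and nothing otherwise. By
Lemma \ref{union} this condition reads $S=T\cup N(x,y)$, and does not depend on
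$z$. Hence
\[
\sum_{u\leq w\leq v}g(u,w)=\chi\big(S=T\cup N(x,y)\big)\sum_{x\leq z\leq y}\mu_Q(x,z)
=\chi(u=v).
\]

The M\"obius function of $B_m$ is $(-1)^{\ell(\tau)-\ell(\sigma)}$ on every
interval $[\sigma,\tau]$ \cite{Verma}, and that of a chain takes values in
$\{0,1,-1\}$. The function $\mu_Q$ is their product
\cite[Proposition 3.8.2]{StaEC1}, and $\W(S_n)$ is an interval of $\W(B_n)$. This
gives the last assertion.
\end{proof}

The characteristic polynomial of either poset is
$\sum_v\mu(e,v)\,t^{r-\ell_{\W}(v)}$, where $r$ is its rank. We recover
\cite[Corollaries 3.16 and 4.16]{BSW}.

\begin{cor}\label{charpoly}
For $n\geq2$, the characteristic polynomials of $\W(S_n)$ and $\W(B_n)$ are
$(t-1)^m\,t^{\binom n2-\binom{m+1}{2}}$ and $(t-1)^m\,t^{n^2-m^2-m}$ respectively.
\end{cor}
\begin{proof}
Write $e=(\hat0,\varnothing)$. As $m\geq1$, no cover of $\hat0$ in $Q$ falls under
case (d), so $N(\hat0,y)\neq\varnothing$ for all $y\neq\hat0$ by Lemma \ref{union}.
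Theorem \ref{moebius} then gives $\mu(e,(y,T))=(-1)^{|T|}\chi(y=\hat0)$. The
polynomial is therefore
$\sum_{T\subseteq[m]}(-1)^{|T|}t^{r-|T|}=(t-1)^m\,t^{r-m}$.
\end{proof}

\section{Open problems}

In both types, $v$ is a Wachs permutation exactly when $v^{-1}sv$ is a simple
reflection for each of the commuting simple reflections
$s=s_1,s_3,\ldots,s_{2m-1}$. This condition makes sense in any Coxeter group,
whereas our argument depends on the permutation model.

\begin{prob}
Let $I$ be a set of pairwise commuting simple reflections of a finite Coxeter
group $W$. For which $W$ and $I$ is the set of all $w\in W$ such that $w^{-1}Iw$
consists of simple reflections graded under the Bruhat order?
\end{prob}

The questions on convex hulls and on the left weak order raised in
\cite[\S 6]{BSW} are not addressed by our method.

\end{document}
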